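# Semi-orthogonal decompositions for birational contractions with two-dimensional fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\colon X\to Y$ be a birational extremal contraction of a smooth complex projective variety of any dimension, with fibres of dimension at most 2. We construct a non-trivial semi-orthogonal decomposition of $\mathcal D^b(X)$, linear over $Y$. More generally, we allow fibres of dimension $r+1$, where $r$ is the index of the ray. The construction rests on a structure theorem for $f$. The scheme-theoretic fibres are linear spaces or quadrics, every flip in this range is standard, and $Y$ and the image of the exceptional locus are never singular at the same point.

## Introduction

This paper studies birational extremal contractions $f\colon X\to Y$ of smooth complex projective varieties, where the fibres have small dimension and $X$ has arbitrary dimension. Our goal is to attach to $f$ a semi-orthogonal decomposition (SOD) of $\mathcal D^b(X)$.

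A. Bodzenta and A. Bondal [BB] treated birational morphisms of smooth spaces with fibres of dimension at most 1. There the null category $\mathcal C_f=\ker Rf_*$ is admissible and is generated over $Y$ by discrepancy sheaves. Their motivation was the expectation [BO2, Ka2] that the canonical class governs derived categories along the Minimal Model Program. For general $K$-inequalities this expectation is false [ZZ], but for a single extremal contraction it is open. Its most basic consequence is the conjecture of K. Kawatani and S. Okawa [KO]: *if $K_X$ is not nef, then $\mathcal D^b(X)$ has a non-trivial SOD.* D. Wu and N. Zhang [WZ] recently proved this for $\dim X\le 4$.

Let $E$ be the exceptional locus of $f$ and $Z=f(E)$, both reduced. If $Y$ is smooth, then $\mathcal C_f$ is admissible. If $Z$ is smooth, one can try to embed $\mathcal D^b(Z)$ by means of $E$. Once two-dimensional fibres are allowed, both $Y$ and $Z$ can be singular. We show that one of the two constructions is available near every point, and that they glue.

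The group $\operatorname{Pic}X/f^*\operatorname{Pic}Y$ is generated by an $f$-ample line bundle $L$. The *index* $r\geq 1$ of the ray is defined by $\omega_X^{-1}\equiv L^r$ in this group. Fibres are always scheme-theoretic.

**Theorem A.** *Let $f\colon X\to Y$ be a birational extremal contraction of index $r$ of a smooth projective variety, with fibres of dimension at most $r+1$. Then every fibre is a linear space or a quadric, and one of the following holds.*

1. *$E$ is a divisor with general fibre $\mathbb P^r$, $X$ is the blow-up of $Y$ along $Z$, $Y$ has at most hypersurface singularities, and $\operatorname{Sing}Y\cap\operatorname{Sing}Z=\emptyset$.*
2. *$Z$ is smooth and $E\to Z$ is a flat family of quadrics of dimension $r+1$, with normal bundle $\mathcal O(-1)$ on the fibres.*
3. *$Z$ is smooth and $E\to Z$ is a $\mathbb P^{r+1}$-bundle, with normal bundle $\mathcal O(-2)$ on the fibres.*
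4. *$Z$ is smooth and $E\to Z$ is a $\mathbb P^{r+1}$-bundle, with normal bundle $\mathcal O(-1)^{\oplus 2}$ on the fibres.*

**Theorem B.** *For $f$ as in Theorem A there is a $Y$-linear SOD $\mathcal D^b(X)=\langle\mathcal A,\mathcal B\rangle$ with $0\neq\mathcal A\subset\mathcal C_f$ and $Lf^*\operatorname{Perf}(Y)\subset\mathcal B$. Over $Y\setminus\operatorname{Sing}Z$ the category $\mathcal A$ has an SOD into $r$ copies of $\mathcal D^b(Z)$. Near $\operatorname{Sing}Z$ it is the null category.*

Both theorems apply to every birational extremal contraction with fibres of dimension at most 2.

**Corollary C.** *Let $X$ be a smooth projective variety of dimension $n$.*

(i) *Every flip of $X$ whose flipping contraction has fibres of dimension at most $r+1$ is standard. In particular, $X^+$ is smooth and $\mathcal D^b(X^+)$ embeds into $\mathcal D^b(X)$.*

(ii) *Suppose that $K_X$ is pseudo-effective and not nef. Suppose also that $X$ has a morphism with fibres of dimension at most 2 to a projective variety without rational curves, or that $K_X$ is divisible by a positive integer $\ge n-3$. Then $\mathcal D^b(X)$ has a non-trivial SOD.*

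Contractions with one-dimensional fibres were described by T. Ando [An1]. M. Andreatta and J. Wiśniewski [AW2] listed the possible *isolated* two-dimensional fibres. In dimension 4, Theorem A is due to them, Y. Kawamata [Ka1] and H. Takagi [Ta], and we use these results as input.

The difficulty in higher dimension is that special fibres may occur in high codimension and be non-reduced. We cut such a fibre by an anticanonical divisor and find in it a genus zero curve of length at most 3, possibly non-reduced. We show that this curve must deform into a fibre that is already visible in dimension 4. Slicing and counting deformations of curves are methods of [AW2]. The inequality for weighted thickenings in Section 2 follows an idea of Ando [An2].

We do not prove the Kawatani–Okawa conjecture in general. Fibres of dimension greater than $r+1$, contractions of fibre type and flops are not treated.

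## 1. Contractions and their slices

We write $\mathcal N_G=I_G/I_G^2$ for the conormal sheaf of a closed subscheme $G$.

### 1.1. Known results

A *contraction of index* $r\ge0$ consists of a projective birational morphism $f\colon X\to Y$ from a smooth quasi-projective variety onto a normal one, and an $f$-ample line bundle $L$ such that $\omega_X\otimes L^r$ is pulled back from $Y$. It need not be extremal. Degrees are taken with respect to $L$. Kawamata–Viehweg vanishing gives
$$R^if_*L^k=0\qquad(i>0,\ k\ge -r).\tag{1}$$

**Theorem 1.1** ([AW1, Thm 5.1], [AW2, Prop. 1.3.4]). *If $r\ge 1$ and the fibres have dimension at most $r+1$, then $L$ is $f$-very ample.*

**Theorem 1.2** ([An1], [AW2, (4.1)]). *If $r\geq1$, then near a one-dimensional fibre $f$ is the blow-up of a smooth variety along a smooth centre of codimension 2. In particular, $r=1$ and the fibre is a line.*

**Theorem 1.3** ([Ka1], [AW2, main theorem]). *Let $\dim X=4$ and $r=1$, and let $F$ be an isolated two-dimensional fibre. Then near $F$ one of the following holds.*

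- *The exceptional locus is a divisor, and $F$ is a plane or a quadric, of degree 1 or 2 respectively.*
- *The exceptional locus is $F_{\rm red}\simeq\mathbb P^2$, with conormal bundle $\mathcal O(1)^{\oplus2}$.*

**Theorem 1.4** ([Ta]). *If an extremal contraction of a smooth projective fourfold maps a divisor onto a curve, then this curve is smooth.*

### 1.2. Morphisms with one-dimensional fibres

**Lemma 1.5.** *Let $D\to\operatorname{Spec}R$ be projective with fibres of dimension at most 1, and assume $H^0(\mathcal O_D)=R$ and $H^1(\mathcal O_D)=0$. Let $C$ be the fibre over a maximal ideal $\mathfrak m$.*

(i) *If $A$ and $B$ are globally generated coherent sheaves, then $H^1(A)=0$ and $H^0(A)\otimes H^0(B)\to H^0(A\otimes B)$ is onto.*

(ii) *$H^0(\mathcal O_C)=\mathbb C$, and $H^1(\mathcal O_G)=0$ for every closed subscheme $G\subset D$.*

(iii) *Assume that $D$ is smooth of dimension $N$, $\omega_D$ is trivial, and $C$ is a line or a plane conic. Then $\mathfrak m/\mathfrak m^2\simeq H^0(\mathcal N_C)$, and this space has dimension $N+1$.*

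*Proof.* The functor $H^1$ is right exact on $D$, which gives both vanishing statements.

Choose $\mathcal O^a\to A$ surjective on global sections. Its kernel $K$ has $H^1(K)=0$. The kernel of $B^a\to A\otimes B$ is a quotient of a sum of copies of $K$, so it has no $H^1$ either. This proves (i).

The ideal $I=\mathfrak m\mathcal O_D$ is globally generated. Hence $R\to H^0(\mathcal O_C)$ is onto, which proves (ii).

In (iii), the kernel of $I\otimes I\to I^2$ is $\Lambda^2\mathcal N_C$, which is globally generated. So $H^0(I^2)=\mathfrak m^2$ by (i). Since $H^1(I^2)=0$, we get $\mathfrak m/\mathfrak m^2\simeq H^0(\mathcal N_C)$. Finally $\det\mathcal N_C=\omega_C^{-1}$ has degree 2, so $h^0(\mathcal N_C)=\chi(\mathcal N_C)=(N-1)+2$. ∎

A *genus zero curve* is a one-dimensional projective scheme $G$ with $H^0(\mathcal O_G)=\mathbb C$ and $H^1(\mathcal O_G)=0$. It has no embedded or isolated points. Its *length* is the sum of the multiplicities of its components.

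**Lemma 1.6.** *Let $A$ be an ample, globally generated line bundle of degree $d$ on a genus zero curve $G$. Then $\bigoplus_{k\ge0}H^0(A^k)$ is a free module over the polynomial ring in two general sections. A basis consists of $1$ and $d-1$ elements of degree 1. In particular, $A$ embeds $G$ into $\mathbb P^d$.*

*Proof.* The two sections define a finite flat map $\pi\colon G\to\mathbb P^1$ of degree $d$. The cohomology of $\mathcal O_G$ forces $\pi_*\mathcal O_G\simeq\mathcal O\oplus\mathcal O(-1)^{d-1}$. ∎

### 1.3. Slices

Let $Y=\operatorname{Spec}R$ and let $L$ be $f$-very ample. When a point $y\in Y$ is fixed, we shrink $Y$ around it freely.

A *vertical slice* is the preimage of a general hyperplane section of $Y$. For $r\ge1$, a *horizontal slice* is the zero divisor of a general section of $L$. Slices are smooth by Bertini's theorem. By (1), sections of $L^k$ on a slice extend to $X$ for $k\ge0$. The case $k=0$ shows that the image of a slice in $Y$ is normal. Thus a vertical slice is a contraction of index $r$ with the same fibres, and a horizontal slice is a contraction of index $r-1$.

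**Proposition 1.7.** *Let $r\ge 1$ and let the fibres have dimension at most $r+1$. Let $F$ be a fibre of dimension $m>0$ and degree $d$. Then either $F\simeq\mathbb P^r$, or $m=r+1$ and $F$ is an arithmetically Cohen–Macaulay subscheme of $\mathbb P^{r+d}$. In the second case $F=\mathbb P^{r+1}$ if $d=1$, and $F$ is a quadric if $d=2$.*

*Proof.* Take $m-1$ horizontal slices, given by sections $\sigma_1,\dots,\sigma_{m-1}$. We get a contraction $D$ of index $r-m+1$, with a one-dimensional fibre $C$ of degree $d$. If this index is positive, Theorem 1.2 gives $m=r$ and $d=1$.

We have $F=\operatorname{Proj}S$ for $S=\bigoplus_{k\ge 0}H^0(X,L^k)\otimes_RR/\mathfrak m$. By (1) and Lemma 1.5(i),
$$S/(\sigma_1,\dots,\sigma_{m-1})=\bigoplus_k H^0(D,L^k)\otimes_R R/\mathfrak m=\bigoplus_k H^0(C,L^k).$$
By Lemma 1.6, the quotient of $S$ by $m+1$ general linear forms has a basis consisting of $1$ and $d-1$ linear forms. Its length $d$ equals the multiplicity of $S$. Hence $S$ is Cohen–Macaulay and is generated by $m+d$ elements of degree 1. ∎

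## 2. Genus zero curves in crepant contractions

In this section $D$ is an $N$-dimensional contraction of index 0 over an affine base, with fibres of dimension at most 1. Let $C$ be a one-dimensional fibre. Its reduced components $C_i\simeq\mathbb P^1$ have ideals $\mathfrak p_i$.

### 2.1. Chains of curves

The curves $C$ and $C_i$ have genus zero by Lemma 1.5. A genus zero curve $G\subset D$ is a subscheme of a fibre, and $H^1(I_G)=0$. Consequently every line bundle on $C_i$ that is a quotient of $I_G$ has degree $\ge-1$. This has two consequences:

- Every non-zero map $I_G\to\mathcal O_{C_i}(-1)$ is surjective.
- The bundle $\mathcal N_{C_i}$, which has rank $N-1$ and degree 2, has all summands of degree $\ge-1$.

**Lemma 2.1.** *Genus zero curves $G\subset G'\subset C$ are connected by a chain $G=G_0\subset\dots\subset G_l=G'$ of genus zero curves in which each $I_{G_j}/I_{G_{j+1}}$ is some $\mathcal O_{C_i}(-1)$.*

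*Proof.* The sheaf $I_G/I_{G'}$ has no cohomology, so its shift by $[1]$ is an object of finite length in Bridgeland's heart ${}^{-1}\mathrm{Per}$. By [VdB, Prop. 3.5.7], the simple objects of this heart supported on $C$ are $\mathcal O_C$ and the $\mathcal O_{C_i}(-1)[1]$. The functor $R\Gamma$ is exact on the heart, so $\mathcal O_C$ is not a composition factor. ∎

### 2.2. Weighted thickenings

**Lemma 2.2.** (i) *The bundle $\mathcal N_{C_i}$ has at most one summand $\mathcal O(-1)$.*

(ii) *Suppose that $\mathcal N_{C_i}=\mathcal O(-1)\oplus\mathcal O\oplus\mathcal O(3)$, and let $J$ be the kernel of $\mathfrak p_i\to\mathcal O(-1)$. Then the inclusion $\mathcal O(3)\to J/\mathfrak p_i^2$ does not lift to $J/\mathfrak p_iJ$.*

*Proof.* Put $\mathfrak p=\mathfrak p_i$ and assume that the statement fails. In each case we define ideals $\mathfrak a_k$ and bundles $V_w$ on $C_i$.

In (i), let $J$ be the kernel of a surjection $\mathfrak p\to V_1=\mathcal O(-1)^2$. Then $V_2=J/\mathfrak p^2$ has degree 4. Put $\mathfrak a_k=\sum_{a+2b\ge k}\mathfrak p^aJ^b$.

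In (ii), let $J'\subset J$ be the preimage of the lifted $\mathcal O(3)$. Put $(V_1,V_2,V_3)=(\mathcal O(-1),\mathcal O,\mathcal O(3))$ and $\mathfrak a_k=\sum_{a+2b+3c\ge k}\mathfrak p^aJ^bJ'^c$.

In both cases $\sum_w\deg(V_w)/w=0$. Locally $\mathfrak p$ is generated by coordinates $x_1,\dots,x_{N-1}$, of which $\operatorname{rk}V_w$ have weight $w$, and $\mathfrak a_k$ is generated by the monomials of weight $\ge k$. The sheaf $\mathcal O/\mathfrak a_k$ is filtered by the bundles $\bigotimes_w\operatorname{Sym}^{b_w}V_w$ with $\sum wb_w<k$. Write $w_j$ for the weight of $x_j$ and $\mu$ for the slope. Then
$$\chi(\mathcal O/\mathfrak a_k)=\sum_{\alpha\in\mathbb N^{N-1},\ \sum w_j\alpha_j<k}\Big(1+\sum_j\alpha_j\,\mu(V_{w_j})\Big).$$
The functions $w_j\alpha_j$ have equal integrals over the simplex $\sum w_j\alpha_j\le k$. So the coefficient of $k^N$ is proportional to $\sum_w\deg(V_w)/w$, and $\chi(\mathcal O/\mathfrak a_k)=O(k^{N-1})$.

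On the other hand, the contraction is birational, so $L^{-1}$ has a non-zero section $\varepsilon$. It vanishes along $C_i$ to some order $v\ge1$. Let $M_j\subset\mathcal O/\mathfrak a_k$ be the image of $\varepsilon^j\colon L^j\to\mathcal O$, and let $\ell$ denote length at the generic point of $C_i$. The sheaf $(M_j/M_{j+1})\otimes L^{-j}$ is a quotient of $\mathcal O_D$, so its Euler characteristic is non-negative. Hence
$$\chi(\mathcal O/\mathfrak a_k)\ \ge\ \sum_j j\,\ell(M_j/M_{j+1})=\sum_{j\ge1}\ell(M_j).$$
Since $\mathfrak a_k\subset\mathfrak p^{\lceil k/2\rceil}$, we have $\ell(M_j)\ge\ell(\mathcal O/\mathfrak p^{\lfloor k/4\rfloor})$ for $j\le k/4v$. Thus $\chi(\mathcal O/\mathfrak a_k)\ge ck^N$ for some $c>0$ and all large $k$, a contradiction. ∎

**Corollary 2.3.** *The fibre $C$ contains finitely many genus zero curves of length at most 2.*

*Proof.* Such a curve is reduced, or its ideal is the kernel of a surjection $\mathfrak p_i\to\mathcal O_{C_i}(-1)$. That kernel is unique by Lemma 2.2(i). ∎

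### 2.3. Deformations

**Lemma 2.4.** *Let $G\subset D$ be a genus zero curve of length $d\le3$. Then the Hilbert scheme of $D$ has dimension at least $N-3$ at $[G]$.*

*Proof.* Choose an effective Cartier divisor $\Delta$ on $G$ of degree 1 on each reduced component. The bundle $\mathcal O(\Delta)$ is globally generated because $H^1(\mathcal O_G)=0$. By Lemma 1.6 it embeds $G$ into $\mathbb P^d$ as a line, a conic, or an arithmetically Cohen–Macaulay twisted cubic. At this point the Hilbert scheme $U$ of $\mathbb P^d$ has dimension $0$, $5$ or $12$ (see [PS] for the last case), that is, $d^2+2d-3$.

Let $\mathcal G\to U$ be the universal curve. By [Ko, Thm I.2.17], the scheme $\operatorname{Hom}_U(\mathcal G,D\times U)$ has dimension at least
$$d^2+2d-3+\chi(T_D|_G)=d^2+2d-3+N$$
at the given inclusion. Nearby maps are closed embeddings, so we get a morphism to the Hilbert scheme of $D$. Its fibre over $[G]$ consists of embeddings of $G$ into $\mathbb P^d$. This fibre has dimension at most $h^0(T_{\mathbb P^d}|_G)=d^2+2d$, and the claim follows. ∎

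## 3. The degree of a two-dimensional fibre

In this section $f\colon X\to Y$ is a contraction of index 1 with fibres of dimension at most 2.

**Lemma 3.1.** *Let $\dim X=5$ and let $P$ be a plane of degree 1 in a fibre. Then the splitting type of $\mathcal N_P$ on a general line is not $(3,0,-1)$.*

*Proof.* Assume that it is. The first two entries differ by at least 2. So the Grauert–Mülich–Spindler theorem [OSS, II.2.1] gives a saturated subsheaf $\mathcal O(3)\subset\mathcal N_P$. Let $Q$ be the double dual of the quotient, a bundle of rank 2 with $c_1=-1$.

By Theorem 1.1, $P$ is a linear subspace in a fibre of an ambient $\mathbb P^a\times\mathbb A^b\supset X$. Hence $\mathcal N_P(1)$ is globally generated, and $Q(1)$ is generated outside a finite set. So $Q$ has splitting type $(0,-1)$ on every line. By Van de Ven's theorem on uniform bundles [OSS, II.2.2], $Q$ is $\mathcal O\oplus\mathcal O(-1)$ or $\Omega(1)$. In both cases
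$$H^1(P,\operatorname{Sym}^2Q\otimes\mathcal O(-3))=0.\tag{2}$$
For $Q=\Omega(1)$ this follows from the sequence $0\to\operatorname{Sym}^2Q\to\mathcal O^6\to\mathcal O(1)^3\to0$.

Let $\mathfrak q$ be the ideal of $P$, and let $\mathfrak j\subset\mathfrak q$ be the preimage of $\mathcal O(3)$. There is an exact sequence of $\mathcal O_P$-modules
$$0\to\operatorname{Sym}^2(\mathcal N_P/\mathcal O(3))\to\mathfrak j/\mathfrak q\mathfrak j\to\mathcal O(3)\to0.$$
Its push-out to $\operatorname{Sym}^2Q$ splits by (2). Hence the sequence itself splits outside a finite set.

Let $D$ be a horizontal slice. The line $C_i=P\cap D$ avoids this finite set, and its conormal bundle in $D$ is $\mathcal N_P|_{C_i}$. In the notation of Lemma 2.2(ii) we have $\mathfrak j\mathcal O_D\subset J$. So the splitting lifts $\mathcal O(3)$ to $J/\mathfrak p_iJ$, which contradicts that lemma. ∎

**Theorem 3.2.** *Assume that the two-dimensional fibres lie over a subset of codimension at least 4 in $Y$. Then they have degree at most 2. If $f$ is small, they have degree 1.*

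*Proof.* Put $\delta=2$ if $f$ is small and $\delta=3$ otherwise. Let $B\subset Y$ be the constructible set of points whose fibre has dimension 2 and degree $\ge\delta$. Assume that $B\ne\emptyset$. After taking $\dim B$ vertical slices and shrinking $Y$, we may assume that $B=\{y\}$ and $n=\dim X\ge4$. Let $F$ be the fibre over $y$, let $D$ be a horizontal slice, and put $C=F\cap D$ and $N=n-1$.

*Step 1: $n\ge5$.* If $n=4$, Theorem 1.3 applies. In its first case $f$ is not small and $F$ has degree at most 2. In its second case $C_{\rm red}$ is a line with conormal bundle $\mathcal O(1)^2$, so $C=C_{\rm red}$ by Lemma 2.1. Both contradict $y\in B$.

*Step 2: a curve moves inside $C$.* Choose a genus zero curve $G\subset C$ of degree $\ge\delta$ and of minimal length. By Lemma 2.1 its length is at most $\delta$. By Lemma 2.4 it moves in $D$ in a family of dimension at least $N-3\ge1$.

Nearby members of the family are genus zero curves of degree $\ge\delta$, so they are subschemes of fibres of $D$. By Theorem 1.2 and Proposition 1.7, every one-dimensional fibre of $D$ other than $C$ has degree $<\delta$. Therefore all these curves lie in $C$. Their multiplicities along the components of $C$ are locally constant, by flatness. By Corollary 2.3, $G$ has length 3. This finishes the proof if $f$ is small.

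*Step 3: the conormal bundle.* By Lemma 2.1, a genus zero curve of length 3 is given by a curve $G'$ of length 2 and a point of $\mathbb P\operatorname{Hom}(I_{G'},\mathcal O_{C_i}(-1))$. There are finitely many pairs $(G',C_i)$. So for one of them
$$\dim\operatorname{Hom}(I_{G'},\mathcal O_{C_i}(-1))\ge N-2\ge2.$$
All non-zero maps in this space are surjective, so $I_{G'}|_{C_i}$ has rank greater than 1. Thus $C_i\subset G'$. By the minimality of $G$, the curve $G'$ has degree 2, and so $C_i$ has degree 1.

The curve $G'$ is a plane conic. Hence $\mathcal N_{G'}|_{C_i}$ is a bundle of rank $N-1$ and degree 1. Its summands have degree $\ge-1$, and at least $N-2$ of them equal $\mathcal O(-1)$. So
$$\mathcal N_{G'}|_{C_i}\simeq\mathcal O(-1)^{N-2}\oplus\mathcal O(N-1).$$
The map $\mathcal N_{G'}|_{C_i}\to\mathcal N_{C_i}$ is injective if $G'$ is reduced, and has kernel $\mathcal O(-2)$ if $G'$ is a double line. In both cases $\mathcal N_{C_i}$ has a summand of degree at least $N-1\ge3$. Since $\mathcal N_{C_i}$ has degree 2, Lemma 2.2(i) forces $N=4$ and the splitting type $(3,0,-1)$.

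As $D$ is general, $C_i$ is a general line in a plane $P\subset F$, and $\mathcal N_{C_i}=\mathcal N_P|_{C_i}$. This contradicts Lemma 3.1. ∎

## 4. The structure of the contraction

We now prove Theorem A. Put $n=\dim X$ and $p=f|_E\colon E\to Z$. Given $y\in Z$, we denote by $X_1\to Y_1$ the result of $r-1$ horizontal slices near $y$. It has index 1 and fibres of dimension at most 2.

### 4.1. Small contractions

Let $f$ be small. Then $X_1\to Y_1$ is small, so it has no one-dimensional fibres by Theorem 1.2. Hence Theorem 3.2 applies to it. By Proposition 1.7, every fibre $F$ over $Z$ is $\mathbb P^{r+1}$. The bundle $\mathcal N_F$ is generated by the maximal ideal of $f(F)$, and $c_1(\mathcal N_F)=2$ by adjunction.

Let $P=F\cap X_1$ and $n_1=\dim X_1$. We claim that $c_2(\mathcal N_F|_P)=1$. Apply Lemma 2.4 to a line of $P$ in a horizontal slice of $X_1$. It shows that the image of the exceptional locus of $X_1$ has a component of dimension $n_1-4$ through $y$. The planes over this component form a flat family. Theorem 1.3, applied to a four-dimensional vertical slice, shows that the conormal bundle of a general one has $c_2=1$. The claim follows.

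Put $k=n-r-3$. General sections give an exact sequence
$$0\to\mathcal O^{k+1}\to\mathcal N_F|_P\to I_x(2)\to0$$
for a point $x\in P$. The space $\operatorname{Ext}^1(I_x(2),\mathcal O)$ is one-dimensional, so $\mathcal N_F|_P\simeq\mathcal O(1)^2\oplus\mathcal O^k$. By Horrocks' criterion [OSS, I.2.3], $\mathcal N_F$ splits in the same way.

Thus the Hilbert scheme of $X$ is smooth at $[F]$. Deformations and limits of $F$ are again fibres, so the fibres are parametrised by a smooth projective scheme $H$. The map $H\to Y$ is injective. It is also unramified: a tangent vector is a map $I_F\to\mathcal O_F$, and $I_F$ is generated by functions on $Y$. So $H\simeq Z$, and $E$ is the universal $\mathbb P^{r+1}$-bundle. This is case (4).

### 4.2. Divisorial contractions

From now on $E$ is a prime divisor. Locally over $Y$ we have $\mathcal O(-E)\simeq L^e$ with $e\ge1$, and $\omega_E\simeq L^{-r-e}|_E$. Apply (1) to the sequences $0\to L^{e-k}\to L^{-k}\to L^{-k}|_E\to0$. This gives
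$$Rp_*\mathcal O_E=\mathcal O_Z,\qquad Rp_*(L^{-k}|_E)=0\quad(1\le k\le r).\tag{3}$$
Here $p_*(L^{-k}|_E)$ vanishes because it is torsion-free and generically zero. By Proposition 1.7 the general fibre of $p$ has dimension $r$ or $r+1$.

**Proposition 4.1.** *If the general fibre of $p$ has dimension $r$, then $f$ is as in case (1), and all fibres are linear spaces or quadrics.*

*Proof.* The general fibre is $\mathbb P^r$, so $e=1$ by adjunction. We take $L=\mathcal O(-E)$. It is $f$-very ample and $f_*L=I_Z$, so $X$ is the blow-up of $Z$.

Fix $y\in Z$. By Bertini's theorem $E\cap X_1$ is a prime divisor with one-dimensional general fibre. So Theorem 3.2 applies to $X_1$, and Proposition 1.7 gives the statement on the fibres.

Let $\varepsilon$ be the canonical section of $\mathcal O(E)$. Since $H^0(\mathcal O(E))=R\varepsilon$, the zero divisor of a section $\sigma$ of $L$ has ring of functions $R/(\varepsilon\sigma)$. The same holds on each slice. So $Y_1\supset Z$ is cut out in $Y$ by $r-1$ functions. It therefore suffices to prove the remaining claims for $X_1$, and we assume $r=1$. Then $\dim Z=n-2$.

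If the fibre $F$ over $y$ is a curve, Theorem 1.2 applies. Otherwise $F$ is a plane or a quadric. Call $\sigma\in H^0(L)$ *good* if its zero divisor $D$ is smooth along $F$ and contains no component of $F$. For good $\sigma$, the curve $C=F\cap D$ is a line or a conic, and Lemma 1.5(iii) gives
$$\mathfrak m/(\mathfrak m^2+(\varepsilon\sigma))\simeq H^0(\mathcal N_C),\qquad h^0(\mathcal N_C)=n.\tag{4}$$
In particular $\dim\mathfrak m/\mathfrak m^2\le n+1$, so $Y$ is a hypersurface at $y$.

Since $\mathcal O(-E)=I_Z\mathcal O_X\subset I_F$, the section $\varepsilon$ has a class $\bar\varepsilon\in H^0(F,\mathcal N_F\otimes L^{-1})$. The composite
$$H^0(L)\simeq I_Z\to\mathfrak m/\mathfrak m^2\to H^0(\mathcal N_F)$$
is multiplication by $\bar\varepsilon$.

*Suppose that $\bar\varepsilon\ne0$.* As $\mathcal N_F$ is locally free, $\bar\varepsilon$ is non-zero at the generic point of some component of $F$. Every $\sigma$ in the kernel of the composite vanishes on this surface. So $I_Z$ has image of dimension at least 3 in $\mathfrak m/\mathfrak m^2$. Then the embedding dimension of $Z$ at $y$ is at most $n-2$, and $Z$ is smooth at $y$.

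*Suppose that $\bar\varepsilon=0$.* By (4) we have $I_Z\subset\mathfrak m^2+(\varepsilon\sigma)$ for good $\sigma$. So the subspace $W=\{\sigma':\varepsilon\sigma'\in\mathfrak m^2\}$ has codimension at most 1 in $H^0(L)$. It contains $\mathfrak mH^0(L)$. Since $L$ is very ample, $W$ has at most one base point on $F$, and its general member is smooth there. By Bertini's theorem a general $\sigma'\in W$ is good. Now (4) for $\sigma'$ gives $\dim\mathfrak m/\mathfrak m^2=n$, so $Y$ is smooth at $y$. ∎

**Lemma 4.2.** *If the general fibre of $p$ has dimension $r+1$, then $Z$ is regular in codimension 1.*

*Proof.* We have $\dim Z=n-r-2$. Suppose that $\dim Z\ge2$, and let $X'$ be the preimage of a general hyperplane section of the projective variety $Y$.

The sheaves $R^jf_*\mathbb Q$ with $j>0$ are supported on $Z$ and vanish for $j>2r+2$. By Artin's vanishing theorem on the affine complement of the hyperplane, $H^k(X\setminus X',\mathbb Q)=0$ for $k>n+r$. Since $2n-3>n+r$, Poincaré duality gives $H^3_c(X\setminus X',\mathbb Q)=0$. So $H^2(X,\mathbb Q)\to H^2(X',\mathbb Q)$ is onto, and $f|_{X'}$ is again extremal.

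Repeating this, we replace $Z$ by a general curve section. Then we cut by $r-1$ general members of $|L\otimes f^*A|$, with $A$ sufficiently ample on $Y$. By the Lefschetz theorem the result is an extremal contraction of a fourfold. It maps a divisor onto the curve section of $Z$, which is smooth by Theorem 1.4. ∎

**Proposition 4.3.** *If the general fibre of $p$ has dimension $r+1$, then $f$ is as in case (2) or (3).*

*Proof.* Locally over $Z$, choose $r+2$ sections of $L$ that define a finite surjection $\pi\colon E\to\mathbb P^{r+1}\times Z$. By (3), the cokernel of $\mathcal O\to\pi_*\mathcal O_E$ and its twists by $\mathcal O(-1),\dots,\mathcal O(-r)$ have zero derived direct image on $Z$. By the projective bundle decomposition [Or], this cokernel is $\mathcal O(-1)\boxtimes M$ for a coherent sheaf $M$ on $Z$. Grothendieck duality gives
$$M\simeq Rp_*(L^{-r-1}|_E)[r+1]\simeq R\mathcal Hom\big(Rp_*(L^{1-e}|_E),\,\omega_Z^\bullet\big)[-\dim Z].\tag{5}$$

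Let $e\ge2$. By Serre duality on a general fibre $F$, the rank of $M$ is $h^0(F,L^{1-e})=0$. So $F\simeq\mathbb P^{r+1}$, and $e=2$ by adjunction. Now (3) and (5) give $M=0$. Thus $E$ is a $\mathbb P^{r+1}$-bundle over $Z$.

Let $e=1$. Then (5) shows that $Z$ is Cohen–Macaulay and $M\simeq\omega_Z$. By Lemma 4.2, $Z$ is normal. So the trace of the double cover $\pi$ gives a splitting $\pi_*\mathcal O_E=\mathcal O\oplus(\mathcal O(-1)\boxtimes M)$, in which the square of the second summand lies in the first.

Suppose that $M$ needs $k\ge2$ generators at $y$. It is torsion-free of rank 1, so every map $M\otimes M\to\mathcal O_Z$ has image in the maximal ideal of $y$. Then the fibre over $y$ is the square-zero extension of $\mathbb P^{r+1}$ by $\mathcal O(-1)^k$. After $r$ horizontal slices this contradicts Lemma 2.2(i). Hence $M$ is invertible, and $p$ is a flat family of quadrics.

In both cases $p$ is flat and every fibre $F$ is a local complete intersection. The conormal bundle $\mathcal N_F$ in $X$ has rank $\dim Z+1$ and non-trivial determinant $L^e|_F$. By flatness it surjects onto the trivial bundle $T_y^*Z\otimes\mathcal O_F$. So $\dim T_yZ\le\dim Z$, and $Z$ is smooth. ∎

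This completes the proof of Theorem A.

## 5. Semi-orthogonal decompositions

### 5.1. The decomposition over the smooth locus of the centre

In this subsection we replace $Y$ by $Y\setminus\operatorname{Sing}Z$. Let $j\colon E\to X$ be the inclusion, and define
$$\Phi_k\colon\mathcal D^b(Z)\to\mathcal D^b(X),\qquad\Phi_k(G)=j_*Lp^*G\otimes L^{-k}.$$
For $r=1$, the image of $\Phi_1$ is generated over $Y$ by $\omega_X|_E$. In case (1) this is the analogue of the discrepancy sheaf of [BB].

**Lemma 5.1.** *The functors $\Phi_1,\dots,\Phi_r$ are fully faithful and take values in $\mathcal C_f$. There is a $Y$-linear SOD*
$$\mathcal D^b(X)=\langle\Phi_r\mathcal D^b(Z),\dots,\Phi_1\mathcal D^b(Z),\mathcal B\rangle,$$
*compatible with restriction to open subsets of $Y$.*

*Proof.* Let $c$ be the codimension of $E$, and put $e=1$ in case (4). In all cases $\mathcal N_E\simeq L^e\otimes p^*V$ for a bundle $V$ of rank $c$ on $Z$. Moreover $Rp_*\mathcal O_E=\mathcal O_Z$, and $Rp_*(L^{-k}|_E)=0$ for $1\le k\le r+ce-1$. This is (3) in cases (1) and (2), and it is clear for the projective bundles in cases (3) and (4). In particular $Rf_*\Phi_k=0$ for $1\le k\le r$.

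The object $Lj^*j_*A$ has a filtration with factors $A\otimes\Lambda^i\mathcal N_E[i]$, where $0\le i\le c$. Hence $R\operatorname{Hom}(\Phi_kG,\Phi_lG')$ has a filtration with factors
$$R\operatorname{Hom}_Z\big(G\otimes\Lambda^iV,\ G'\otimes Rp_*(L^{k-l-ie}|_E)\big)[-i].$$
For $1\le k\le l\le r$, the only non-zero factor has $k=l$ and $i=0$. This gives full faithfulness and semi-orthogonality.

Since $E$ is Gorenstein and $Z$ is smooth, $p^!\mathcal O_Z$ is a shifted line bundle. So $\Phi_k$ has the left adjoint $Rp_*(Lj^*(-)\otimes L^k\otimes p^!\mathcal O_Z)$, and the SOD follows. All these functors are $Y$-linear and commute with restriction to open subsets of $Y$. ∎

### 5.2. Gluing

*Proof of Theorem B.* In cases (2)–(4), $Z$ is smooth and Lemma 5.1 suffices.

In case (1), the open sets $U_1=Y\setminus\operatorname{Sing}Y$ and $U_2=Y\setminus\operatorname{Sing}Z$ cover $Y$. Let $\iota_1,\iota_2,\iota_{12}$ be the inclusions of the preimages of $U_1$, $U_2$ and $U_1\cap U_2$ into $X$.

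- Over $U_1$ we have the SOD $\langle\mathcal A_1,\mathcal B_1\rangle=\langle\mathcal C_f,Lf^*\mathcal D^b(U_1)\rangle$.
- Over $U_2$ we have the SOD $\langle\mathcal A_2,\mathcal B_2\rangle$ of Lemma 5.1, with $\mathcal A_2$ generated by the images of the $\Phi_k$.

Over $U_1\cap U_2$, the morphism $f$ is the blow-up of a smooth variety along a smooth centre of codimension $r+1$. By Orlov's formula [Or], the two decompositions restrict to the same one there.

Let $\mathcal A$ and $\mathcal B$ consist of the objects whose restrictions over both $U_i$ lie in $\mathcal A_i$ and $\mathcal B_i$ respectively. The Mayer–Vietoris sequence gives $\operatorname{Hom}(\mathcal B,\mathcal A)=0$.

Given $G\in\mathcal D^b(X)$, let $B_i\to\iota_i^*G$ be its projections to $\mathcal B_i$. Over $U_1\cap U_2$ both restrict to the projection $B_{12}\to\iota_{12}^*G$. Define $B$ by the triangle
$$B\to R\iota_{1*}B_1\oplus R\iota_{2*}B_2\to R\iota_{12*}B_{12}\to B[1].$$
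It maps to the Mayer–Vietoris triangle of $G$. The resulting morphism $B\to G$ restricts to $B_i\to\iota_i^*G$ over $U_i$. So $B$ is a bounded coherent complex lying in $\mathcal B$, and the cone of $B\to G$ lies in $\mathcal A$.

Thus $\mathcal D^b(X)=\langle\mathcal A,\mathcal B\rangle$. The $Y$-linearity and the two inclusions in the theorem are local over $Y$, so they follow from the local statements. Finally $\mathcal A\neq0$ because $\mathcal A_2\ne0$. ∎

*Proof of Corollary C.* For (i), case (4) of Theorem A is the setting of a standard flip. The embedding $\mathcal D^b(X^+)\to\mathcal D^b(X)$ is then given by [BO1]; see [BFR] for families.

For (ii), choose a $K_X$-negative extremal ray. Its contraction $f$ is birational because $K_X$ is pseudo-effective.

Under the first assumption, the given morphism contracts a rational curve spanning the ray. Hence it contracts all fibres of $f$. These then have dimension at most 2, and Theorem B applies.

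Under the second assumption, $r\ge n-3$. So Theorem B applies unless $f$ contracts a divisor $E$ to a point. In that case (3) gives $R\Gamma(\mathcal O_E)=\mathbb C$ and $R\Gamma(\omega_X|_E)=0$, since its proof used only (1). By Serre duality on $E$ we get $R\Gamma(\mathcal O_E(E))=0$. So $\mathcal O_E$ is an exceptional object, and it generates a non-trivial admissible subcategory. ∎
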